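\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{booktabs}
\usepackage{enumitem}
\setlist[enumerate]{nosep,label=(\roman*),leftmargin=*}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\sko}{\mathsf{Skvo}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ho}{\mathsf{H}}
\newcommand{\Ve}{\mathsf{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ver}[1]{\llbracket #1\rrbracket}

\title{A short proof that Medvedev logic is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
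We give a short proof of the theorem, due to Almeida and Knudstorp and
independently to Pawlowski, that Medvedev's logic of finite problems is
undecidable. We represent a Wang tile by a tetrahedron in a Medvedev frame,
with the four colours on its four triangles. Three axiom schemes then give a
formula which fails on a finite Medvedev frame exactly when the tiles admit a
periodic tiling. Both directions are checked directly from the definition of
forcing. The same formula shows that Skvortsov's logic is undecidable and
strictly weaker than Medvedev's.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The decision problem for Medvedev's logic $\ML$ was settled in September 2026,
when Almeida and Knudstorp \cite{AK} and Pawlowski \cite{Paw} reduced the
periodic tiling problem to it. Both proofs have two stages. A tile set is first
encoded in a finite poset with side conditions, and a second theorem then turns
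this poset into a formula. In this note we go from tiles to a formula in one
step.

The main tool is an elementary property of Medvedev frames. Their worlds are the
faces of a simplex, and an implication $\neg\alpha\to\psi$ evaluates $\psi$
after \emph{deleting} the vertices which satisfy $\alpha$. A formula can
therefore refer separately to each of the four triangles of a tetrahedron,
provided its vertices are of four different types. We use these triangles as the
sides of a Wang tile. Neighbouring tiles share a triangle, so they match as soon
as no triangle has two colours.

Section~\ref{sec:prelim} fixes the semantics and states the classical results on
tilings, which are all that our two theorems take from the literature.
Section~\ref{sec:formula} defines the formula, and Section~\ref{sec:ML} proves
the reduction correct. Section~\ref{sec:sko} treats Skvortsov's logic.
Section~\ref{sec:discussion} compares the argument with the earlier ones, and
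Section~\ref{sec:method} records its provenance.

\subsection{Brief history of the problem}\label{sec:history}

For a nonempty set $I$, let $M_I$ be the poset of nonempty subsets of $I$ under
reverse inclusion. Medvedev's logic \cite{Med} consists of the intuitionistic
formulas valid on $M_I$ for all finite $I$. Skvortsov's logic $\sko$ \cite{Skv}
consists of those valid on $M_I$ for all $I$, so $\sko\subseteq\ML$. Maksimova,
Skvortsov and Shehtman \cite{MSS} proved that $\ML$ has no finite
axiomatization, and the existence of a recursive one remained open until
\cite{AK,Paw}. Before that, Knudstorp \cite{Knu} had used tilings to prove
undecidability for a conservative extension of the modal logic of the frames
$M_I$.

We know of two earlier proofs that $\ML$ is undecidable, both obtained with the
help of language models.
\begin{enumerate}
\item Almeida and Knudstorp \cite{AK} attach to a tile set a poset and four
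families of cuts. They obtain a formula through Zakharyaschev's canonical
formulas, whose refutations are described by partial Esakia morphisms. They also
prove that $\sko$ is undecidable and differs from $\ML$.
\item Pawlowski \cite{Paw} attaches to a system of $k$ tiles a poset of $15k+21$
roles and seven families of demands. He relates the realizations of this
structure to torus tilings, and then to the refutations of a formula.
\end{enumerate}
\smallskip
The theorem has since been applied by Xiao \cite{Xiao} to prove the logic
$\mathsf{Cheq}$ undecidable.

Our proof is closest to \cite{AK}. Besides the choice of tiling problems, we
take two ideas from it. One is to use the vertices of the simplex as
coordinates, sorted into four classes by axis and parity. The other is to find
the successor of a vertex by joining it to a face which stands for the whole
opposite class; a similar device appears in \cite{Paw}. Our contribution is the
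representation of tiles by tetrahedra, and the direct reduction which it
permits.

\subsection{Main results and consequences}

From each finite set $\W$ of Wang tiles we compute a formula $\varphi_\W$, given
in Definition~\ref{def:formula}, for which the following holds.

\begin{theorem}\label{thm:ML}
A tile set $\W$ tiles periodically if and only if $\varphi_\W\notin\ML$. Hence
$\ML$ is undecidable, and indeed $\Pi^0_1$-complete.
\end{theorem}

In particular $\ML$ is not recursively axiomatizable. As noted in \cite{AK},
undecidability passes to the modal logic of the same frames by the G\"odel
translation, and to the schematic fragment of inquisitive logic, which equals
$\ML$ \cite{CR}. Our argument covers infinite frames at the same time, and so
also gives:

\begin{theorem}\label{thm:sko}
A tile set $\W$ tiles the plane if and only if $\varphi_\W\notin\sko$. Hence
$\sko$ is undecidable and $\sko\subsetneq\ML$.
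\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Medvedev posets}

We call the elements of $I$ \emph{vertices} and its nonempty subsets
\emph{faces}. A \emph{model} on $M_I$ specifies which faces force each variable,
subject to the condition that the subfaces of such a face force it too. No face
forces $\bot$, the connectives $\wedge$ and $\vee$ are evaluated at the face
itself, and
\[
X\Vdash\alpha\to\beta
\iff
\text{every face $Y\subseteq X$ which forces $\alpha$ also forces $\beta$.}
\]
As usual $\neg\alpha$ abbreviates $\alpha\to\bot$. Forcing is
\emph{persistent}: a formula forced by a face is forced by all its subfaces. At
singletons it obeys the classical truth tables. We say that $M_I$
\emph{refutes} a formula if some face fails to force it in some model; otherwise
the formula is \emph{valid} on $M_I$.

Given a model, put $\ver{\alpha}\coloneqq\{x\in I:\{x\}\Vdash\alpha\}$. The next
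fact is folklore, being the usual reason why the Kreisel--Putnam axiom is valid
on $M_I$.

\begin{lemma}[Deletion]\label{lem:deletion}
Let $X$ be a face.
\begin{enumerate}
\item $X\Vdash\neg\alpha$ if and only if $X\cap\ver{\alpha}=\varnothing$.
\item If $X\setminus\ver{\alpha}$ is nonempty, then $X\Vdash\neg\alpha\to\psi$
if and only if $X\setminus\ver{\alpha}\Vdash\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By persistence, some subface of $X$ forces $\alpha$ if and only if some
singleton subface does. This is (i). It follows that $X\setminus\ver{\alpha}$ is
the largest subface of $X$ forcing $\neg\alpha$, and persistence gives (ii).
\end{proof}

\subsection{Tiling problems}

A \emph{tile} is a quadruple $t=(t_W,t_E,t_S,t_N)$ of natural numbers, called
its \emph{colours}. A \emph{tile set} is a finite nonempty set $\W$ of tiles.
Let each of $Z,Z'$ be $\NN$, $\ZZ$ or a finite cyclic group $\ZZ_n$. A
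\emph{tiling} of $Z\times Z'$ is a map $\tau\colon Z\times Z'\to\W$ such that,
for all $i,j$,
\[
\tau(i,j)_E=\tau(i+1,j)_W
\qquad\text{and}\qquad
\tau(i,j)_N=\tau(i,j+1)_S.
\]
The set $\W$ \emph{tiles the plane} if it tiles $\ZZ\times\ZZ$. By K\"onig's
lemma it does so whenever it tiles $\NN\times\NN$, since it then tiles
arbitrarily large squares. It \emph{tiles periodically} if it tiles
$\ZZ_k\times\ZZ_l$ for some $k,l\geq1$. Repeating the pattern, it then also
tiles $\ZZ_n\times\ZZ_n$ for $n=4kl$.

\begin{theorem}[Gurevich--Koryakov \cite{GK}; see also \cite{Jea}]\label{thm:GK}
The problem whether a given tile set tiles periodically is
$\Sigma^0_1$-complete.
\end{theorem}

\begin{theorem}[Berger \cite{Ber}]\label{thm:Berger}
The problem whether a given tile set tiles the plane is undecidable. Some tile
set tiles the plane but does not tile periodically.
\end{theorem}

\section{Tetrahedra and tiling formulas}\label{sec:formula}

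Fix a tile set $\W$.

\subsection{Encoding tiles}

Take two variables $h$ and $p$, for the axis and the parity. The four
\emph{types} are the formulas
\[
\Ho_0\coloneqq h\wedge p,\qquad
\Ho_1\coloneqq h\wedge\neg p,\qquad
\Ve_0\coloneqq\neg h\wedge p,\qquad
\Ve_1\coloneqq\neg h\wedge\neg p.
\]
In every model, each vertex lies in $\ver{A}$ for exactly one type $A$, which we
call its type. The types $\Ho_0,\Ho_1$ and their vertices are
\emph{horizontal}; the others are \emph{vertical}. Throughout, $A,B$ range over
all types, $H$ over the horizontal ones and $V$ over the vertical ones. We write
$A'$ for the type with the same axis as $A$ and the opposite parity.

Think of vertices as coordinates. The cell of the grid which extends from $x$ to
$x'$ and from $y$ to $y'$ is then the tetrahedron $\{x,x',y,y'\}$, and each of
its sides is obtained by deleting one vertex (Figure~\ref{fig:cell}).

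\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!12] (0,0) rectangle (2.6,2.6);
\draw[thick] (0,0) rectangle (2.6,2.6);
\node at (1.3,1.3) {$\{x,x',y,y'\}$};
\node[left] at (0,1.3) {$\{x,y,y'\}$};
\node[right] at (2.6,1.3) {$\{x',y,y'\}$};
\node[below] at (1.3,0) {$\{x,x',y\}$};
\node[above] at (1.3,2.6) {$\{x,x',y'\}$};
\end{tikzpicture}
\caption{The four sides of a cell are the four triangles of a tetrahedron.}
\label{fig:cell}
\end{figure}

Take a variable $q_c$ for each colour $c$ occurring in $\W$, and for $t\in\W$
put
\[
\theta_t^{H,V}\coloneqq
(\neg H'\to q_{t_W})\wedge(\neg H\to q_{t_E})\wedge
(\neg V'\to q_{t_S})\wedge(\neg V\to q_{t_N}).
\]
If $x,x',y,y'$ have types $H,H',V,V'$ respectively, then
Lemma~\ref{lem:deletion}(ii) gives
\begin{equation}\label{eq:cell}\tag{$\dagger$}
\{x,x',y,y'\}\Vdash\theta_t^{H,V}
\iff
\left\{
\begin{aligned}
\{x,y,y'\}&\Vdash q_{t_W}, &\quad \{x',y,y'\}&\Vdash q_{t_E},\\
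\{x,x',y\}&\Vdash q_{t_S}, &\quad \{x,x',y'\}&\Vdash q_{t_N}.
\end{aligned}
\right.
\end{equation}

\subsection{Enforcing successors and matching}

We need two more variables for each type $A$. The intended meaning of $e_A$ is
``this face lies within the edge from a vertex of type $A$ to its successor''.
That of $m_A$ is ``this face misses a vertex of type $A$''.

\begin{definition}[Tiling formula]\label{def:formula}
Let $\Gamma_\W$ be the conjunction of the following formulas, for all types $A$,
$H$, $V$ and all distinct colours $c,d$ occurring in $\W$:
\begin{align}
\bigl(e_A\to(\neg A\vee\neg A')\bigr)
  &\;\to\;(\neg A\vee m_{A'}), \tag{S}\label{ax:S}\\
\bigl((h\to e_H)\wedge(\neg h\to e_V)\bigr)
  &\;\to\;\bigvee_{t\in\W}\theta_t^{H,V}, \tag{T}\label{ax:T}\\
(q_c\wedge q_d)
  &\;\to\;\bigvee_{A\neq B}(\neg A\wedge\neg B). \tag{U}\label{ax:U}
\end{align}
The \emph{tiling formula} of $\W$ is
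\[
\varphi_\W\coloneqq\Gamma_\W\to\bigvee_A(A\to m_A).
\]
\end{definition}

Axiom \eqref{ax:S} will give each vertex a successor, \eqref{ax:T} puts a tile
on each cell, and \eqref{ax:U} makes the colour of each side unique.

\section{Undecidability of Medvedev's logic}\label{sec:ML}

\subsection{Tiling \texorpdfstring{$\Rightarrow$}{implies} refutation}

\begin{proposition}[Model of a tiling]\label{prop:model}
Let $Z$ be $\ZZ$, or $\ZZ_n$ with $n\geq4$ even. If $\W$ tiles $Z\times Z$, then
$M_I$ refutes $\varphi_\W$, where $I$ is the disjoint union of two copies of
$Z$.
\end{proposition}

\begin{proof}
Let $\tau$ be the tiling, and write $I=\{x_i:i\in Z\}\sqcup\{y_j:j\in Z\}$. The
successor of $x_i$ is $x_{i+1}$, and that of $y_j$ is $y_{j+1}$. For all $i,j$,
give the triangle $\{x_i,y_j,y_{j+1}\}$ the colour $\tau(i,j)_W$ and the
triangle $\{x_i,x_{i+1},y_j\}$ the colour $\tau(i,j)_S$. Since $|Z|>2$, these
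triangles are pairwise distinct. Define a model as follows.
\begin{center}
\begin{tabular}{@{}cl@{}}
\toprule
Variable & Forced by $X$ if and only if\\
\midrule
$h$ & $X\subseteq\{x_i:i\in Z\}$\\
$p$ & every vertex of $X$ has an even index\\
$e_A$ & $X\subseteq\{z,z'\}$ for some vertex $z$ of type $A$ with successor $z'$\\
$m_A$ & some vertex of type $A$ is not in $X$\\
$q_c$ & $X$ is contained in a triangle of colour $c$\\
\bottomrule
\end{tabular}
\end{center}
Each condition passes to subfaces. By the first two rows, $x_i$ has type
$\Ho_{i\bmod2}$ and $y_j$ has type $\Ve_{j\bmod2}$. The face $\ver{A}$ forces
$A$ but not $m_A$, so $I$ does not force the consequent of $\varphi_\W$. It
remains to check that $I\Vdash\Gamma_\W$.

\eqref{ax:S} Suppose $X$ forces neither $\neg A$ nor $m_{A'}$. Then it contains
a vertex $z$ of type $A$ and all vertices of type $A'$, among them the successor
$z'$ of $z$. The subface $\{z,z'\}$ forces $e_A$ but not $\neg A\vee\neg A'$. So
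$X$ does not force the antecedent.

\eqref{ax:T} Suppose $X$ forces the antecedent. Its horizontal part is either
empty or forces $h$, and hence $e_H$. In both cases this part lies in some
$\{x_i,x_{i+1}\}$ with $x_i$ of type $H$. Likewise its vertical part lies in
some $\{y_j,y_{j+1}\}$ with $y_j$ of type $V$. As $\tau$ is a tiling, the four
sides of $\{x_i,x_{i+1},y_j,y_{j+1}\}$ carry the respective colours of
$t=\tau(i,j)$. By \eqref{eq:cell} this tetrahedron forces $\theta_t^{H,V}$, and
so does its subface $X$.

\eqref{ax:U} A face forcing $q_c\wedge q_d$ with $c\neq d$ lies in two distinct
triangles. It therefore has at most two vertices, and at least two of the four
types are absent from it.
\end{proof}

\subsection{Refutation \texorpdfstring{$\Rightarrow$}{implies} tiling}

\begin{proposition}[Tiling of a model]\label{prop:tiling}
If $M_I$ refutes $\varphi_\W$, then $\W$ tiles the plane. If moreover $I$ is
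finite, then $\W$ tiles periodically.
\end{proposition}

\begin{proof}
Take a model and a face $X$ which forces $\Gamma_\W$ but none of the formulas
$A\to m_A$. For each $A$ choose a face $F_A\subseteq X$ which forces $A$ but not
$m_A$. By persistence, all vertices of $F_A$ have type $A$, and all subfaces of
$X$ force $\Gamma_\W$.

\emph{Successors.} Let $z\in X$ have type $A$. The face $F_{A'}\cup\{z\}$ forces
neither $\neg A$ nor $m_{A'}$. By \eqref{ax:S} it has a subface which forces
$e_A$ but neither $\neg A$ nor $\neg A'$. This subface contains a vertex of type
$A$, which can only be $z$, and a vertex of type $A'$. Choose one of the latter
and call it $sz$. We obtain a map $s\colon X\to X$ such that
\[
sz\text{ has type }A'\quad\text{and}\quad\{z,sz\}\Vdash e_A
\qquad\text{whenever $z$ has type $A$.}
\]

\emph{Tiles.} Let $x,y\in X$ have types $H,V$, and let $Q=\{x,sx,y,sy\}$. A
subface of $Q$ forcing $h$ lies in $\{x,sx\}$, and so forces $e_H$. One forcing
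$\neg h$ lies in $\{y,sy\}$, and so forces $e_V$. By \eqref{ax:T} we can
therefore choose a tile $t(x,y)\in\W$ with $Q\Vdash\theta^{H,V}_{t(x,y)}$.

\emph{Matching.} By \eqref{eq:cell}, the triangle $\{sx,y,sy\}$ forces both
$q_c$ and $q_d$, where $c=t(x,y)_E$ and $d=t(sx,y)_W$. Only one type is absent
from this triangle, so it does not force the consequent of \eqref{ax:U}. Hence
$c=d$. The same reasoning applies to the triangle $\{x,sx,sy\}$, and we get
\[
t(x,y)_E=t(sx,y)_W
\qquad\text{and}\qquad
t(x,y)_N=t(x,sy)_S.
\]

Now fix a horizontal $x\in X$ and a vertical $y\in X$; they exist because the
faces $F_A$ are nonempty. Then $\tau(i,j)\coloneqq t(s^ix,s^jy)$ is a tiling of
$\NN\times\NN$, so $\W$ tiles the plane. If $I$ is finite, every orbit of $s$
enters a cycle, so we can choose $x$ and $y$ with $s^kx=x$ and $s^ly=y$ for some
$k,l\geq1$. Then $\tau$ induces a tiling of $\ZZ_k\times\ZZ_l$.
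\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ML}]
If $\W$ tiles periodically, it tiles $\ZZ_n\times\ZZ_n$ for some even $n\geq4$,
and $\varphi_\W\notin\ML$ by Proposition~\ref{prop:model}. The converse is
Proposition~\ref{prop:tiling}. Since $\varphi_\W$ is computable from $\W$,
Theorem~\ref{thm:GK} shows that $\ML$ is $\Pi^0_1$-hard. It belongs to $\Pi^0_1$
because validity on a given finite frame is decidable.
\end{proof}

\section{Undecidability of Skvortsov's logic}\label{sec:sko}

Both propositions allow infinite frames, so no further construction is needed.

\begin{proof}[Proof of Theorem~\ref{thm:sko}]
The equivalence is Proposition~\ref{prop:model} for $Z=\ZZ$ together with
Proposition~\ref{prop:tiling}. By Theorem~\ref{thm:Berger}, $\sko$ is
undecidable. The same theorem supplies a set $\W$ which tiles the plane but not
periodically, and then $\varphi_\W\in\ML\setminus\sko$.
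\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

The saving over \cite{AK} comes from where the tiles are placed. In that paper a
tile labels an edge $\{x,y\}$, and compatibility is a condition on the faces
which contain both a tile edge and a successor edge. Expressing it takes
auxiliary points which make the two edges meet, and separate cuts for every
tile, parity class and direction. Since the morphisms must be onto, the tiling
problem also has to be modified so that prescribed tiles occur in each parity
class. In \cite{Paw}, neighbouring cells are compared through several layers of
auxiliary roles.

Here the common side of two cells is itself a world, reached from either cell by
one implication, and \eqref{ax:U} handles all the matching. There is thus no
intermediate poset, and no theorem is needed to convert one into a formula.
Canonical formulas, duality and partial morphisms all drop out, and the tiling
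problem is used in its original form.

The formula $\varphi_\W$ has ten variables besides one for each colour. Our
argument therefore leaves the following question untouched.

\begin{problem}[Number of variables]
What is the least $k$, if there is one, for which the $k$-variable fragment of
$\ML$ is undecidable?
\end{problem}

\section{Methodology and context}\label{sec:method}

This note was written by a language model, Claude, with the aim of simplifying
the proof in \cite{AK}. The undecidability of $\ML$ is due to \cite{AK,Paw} and
the results on $\sko$ to \cite{AK}; the ideas taken from those papers are listed
in Section~\ref{sec:history}. The Lean verification reported in \cite{AK}
concerns their argument. The present one has not been formalized.

\end{document}
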